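\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\def\S{\mathbb S}
\def\R{\mathbb R}
\def\RP{\R\textup{P}}
\def\cone{\mathsf\Lambda}
\def\s{\sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of Lee's convexity theorem\\ for real projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a real projective manifold glued from finitely many convex
polytopes, any two adjacent ones having convex union. Jaejeong Lee
proved that $M$ is convex if none of the polytopes is triangular, and
properly convex if moreover one of them has a thick dual. We give a
short elementary proof of both assertions. The first comes from a
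continuity argument for segments and an observation about three
consecutive cells. The second comes from counting the cells that lie
beyond a facet.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a region of the plane is tiled by convex polygons, and
that erasing any one edge merges two tiles into a convex polygon. The
region need not be convex: Benoist found such a tiling of the punctured
plane by triangles (see \cite{lee}). Without triangular tiles, however,
the region is convex, and then a single tile with five or more sides
prevents it from containing a line.

Lee \cite{lee} established these facts and extended them to real
projective manifolds of any dimension $n\ge2$. His theorem complements
the convexity theorems of Tits--Vinberg \cite{vinberg} and Kapovich
\cite{kapovich}; see Remark~\ref{rem:earlier}. The words
\emph{triangular} and \emph{thick} in its statement are explained in
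Section~\ref{ssec:tri}.

\begin{introthm}[Lee]\label{thm:A}
Let $M$ be a real projective $n$-manifold, $n\ge2$, glued from a finite
family $\mathcal P$ of compact convex $n$-polytopes in $\RP^n$ by
projective facet-pairing transformations $\phi_\s$. Suppose that
$\phi_\s(P)\cup P'$ is convex whenever $\phi_\s$ takes the facet $\s$
of $P$ to the facet of $P'$ paired with it.
\begin{enumerate}
\item[\textup{(I)}]
If no member of $\mathcal P$ is triangular, then the developing map is
an isomorphism from $\tilde M$ onto a convex domain in an affine chart
of $\RP^n$.
\item[\textup{(II)}]
If moreover some member of $\mathcal P$ has a thick dual, then this
domain is properly convex.
\end{enumerate}
\end{introthm}

Our purpose is to give a simpler proof. It uses only basic facts about
convex sets and polytopes, and the Arzel\`a--Ascoli theorem. Like the
original proof, it needs no group action. It also yields Lee's theorem
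on strongly residually convex complexes (Theorem~\ref{thm:strong}).

\subsection{Convexity}

The universal cover $X=\tilde M$ is tiled by polytopes, which we call
cells. As in \cite{lee}, we exhaust $X$ by the iterated stars of one
cell. So let $B$ be a convex finite union of cells. We show in two
steps that its star is convex.
\begin{enumerate}
\item[(1)]
A finite union of cells with connected interior is convex unless it has
a reflex angle along a ridge (Lemma~\ref{lem:criterion}). We prove this
inside $X$, so the injectivity of the developing map is part of the
conclusion.
\item[(2)]
A reflex angle takes at least three cells. But if $B$ meets three
consecutive cells around a ridge, then it meets the ridge
(Lemma~\ref{lem:three}), and so its star surrounds the ridge.
\end{enumerate}

\subsection{Proper convexity}

Reversing the inequality that defines one facet of a cell, and keeping
the other inequalities, we obtain the \emph{cap} over that facet.
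\begin{enumerate}
\item[(a)]
Every cap contains a smaller cap, together with a cell that the smaller
cap omits. So caps contain infinitely many cells, and no cap lies
inside the convex domain (Lemma~\ref{lem:escape}).
\item[(b)]
If the cone over the domain contains a line of direction $p$, then (a)
controls the signs of the facet inequalities at $p$. These signs show
that the dual of every cell is thin (Section~\ref{ssec:signs}).
\end{enumerate}

\subsection{Remark}

The only earlier proof we know is the one in \cite{lee}. There each
star is first shown to be an embedded ball. Its convexity is then
obtained through convex residues, good ridges, an induction on the
dimension of links, and the globalization theorem for Alexandrov
spaces. Steps (1) and (2) replace all of this. Proper convexity is
obtained there through infinite convex galleries, their limiting
hyperplanes, and a study of regions in the dual polytope called
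pavilions. Steps (a) and (b) replace these.

We keep several of Lee's ideas: the iterated stars, the reduction to
ridges, the way non-triangularity is applied to the middle one of three
cells, and the caps, which he uses to confine his galleries. The method
of generic segments in step (1) goes back to Vinberg \cite{vinberg}.

\section{Preliminaries}

\subsection{Spherical polytopes}

Throughout, $n\ge2$ and $\S^n$ is the unit sphere of $\R^{n+1}$. A set
$S\subset\S^n$ is \emph{convex} if the cone $\cone_S=\R_{\ge0}S$ is
convex. Equivalently, $S$ contains the shorter arc between any two of
its points that are not antipodal. A convex set other than $\S^n$ lies
in a closed hemisphere, and hence in an open hemisphere if it is open.
A convex domain is \emph{properly convex} if its closure contains no
antipodal pair, or equivalently lies in an open hemisphere.

An \emph{$n$-polytope} $P$ is a finite intersection of closed
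hemispheres that has non-empty interior $P^\circ$ and contains no
antipodal pair. Faces are non-empty, and $P$ counts as a face of
itself. \emph{Facets} and \emph{ridges} are the faces of dimensions
$n-1$ and $n-2$. Each ridge lies in exactly two facets and is their
intersection; we call these two facets \emph{neighbors}. For each facet
$\s$ we fix a linear form $\ell_\s$ that vanishes on $\s$ and is
positive on $P^\circ$. We use the following standard facts (see
\cite[Lecture~2]{ziegler}).
\begin{enumerate}
\item[(P1)]
A facet $\s$ has at least $n$ neighbors $\tau$, and their inequalities
$\ell_\tau\ge0$ cut out $\cone_\s$ in the hyperplane $\ell_\s=0$.
\item[(P2)]
A non-empty convex union of faces is a face. (It is the smallest face
containing one of its relative interior points.)
\item[(P3)]
If a face $g$ lies in a facet $\tau$, there is a face $f\supsetneq g$
with $f\cap\tau=g$. (In the face figure $P/g$, take a vertex off the
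facet $\tau/g$. If $g=\tau$, take $f=P$.)
\end{enumerate}

\subsection{Triangular and thick polytopes}\label{ssec:tri}

Both definitions below are from \cite{lee}.

\begin{definition}[Triangular polytopes]
A polytope is \emph{triangular} if some face intersects the union of
two neighboring facets in a disconnected set.
\end{definition}

Since faces are convex, a polytope is non-triangular exactly when
\begin{enumerate}
\item[(T)]
every face that meets two neighbors $\s$ and $\tau$ also meets
$\s\cap\tau$.
\end{enumerate}

\begin{definition}[Thick polytopes]
A polytope is \emph{thin} if there is a hyperplane, avoiding its
vertices, such that every vertex is joined by an edge to a vertex on
the other side. Otherwise it is \emph{thick}.
\end{definition}

The vertices of the dual polytope $P^*$ are the rays of the forms
$-\ell_\s$, and its edges correspond to pairs of neighbors. A
hyperplane of the dual space is the annihilator of a vector. So $P^*$
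is thin exactly when, for some $p\in\R^{n+1}$,
\begin{equation}\label{eq:thin}
\text{every facet $\s$ of $P$ has a neighbor $\tau$ with }
\ell_\s(p)\,\ell_\tau(p)<0.
\end{equation}

\begin{lemma}\label{lem:far}
Let $\s$ be a facet of a non-triangular $n$-polytope. Then some facet
$\s'\ne\s$ is not a neighbor of $\s$.
\end{lemma}

\begin{proof}
Let $g$ be maximal among the faces disjoint from $\s$, and let $\s'$ be
a facet containing $g$. By (P3) there is a face $f\supsetneq g$ with
$f\cap\s'=g$. By maximality $f$ meets $\s$. It also meets $\s'$, but
$f\cap\s'\cap\s=g\cap\s=\emptyset$. By (T), $\s$ and $\s'$ are not
neighbors.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $P$ and $P'$ be $n$-polytopes whose intersection is a common facet
$\s$ and whose union is convex.
\begin{enumerate}
\item[\textup{(1)}]
For every facet $\tau\ne\s$ of $P$ we have $\ell_\tau\ge0$ on $P'$.
\item[\textup{(2)}]
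If $P$ is not triangular, then $P\cup P'$ contains no antipodal pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near a relative interior point of $\tau$, the convex set $P\cup P'$
coincides with $P$. So the hemisphere $\ell_\tau\ge0$ supports it
locally, and hence globally.

(2) If $x\in P$ and $-x\in P'$, then $\ell_\tau(x)=0$ for all
$\tau\ne\s$ by (1). Thus $P$ is a pyramid with base $\s$ and apex $x$.
All its other facets are then neighbors of $\s$, contrary to
Lemma~\ref{lem:far}.
\end{proof}

\section{Main objects}

\subsection{Complexes}\label{ssec:complex}

\begin{definition}[$n$-complexes]
An \emph{$n$-complex} is a connected $n$-manifold $X$ without boundary,
equipped with a local homeomorphism $dev:X\to\S^n$ and a locally finite
cover by compact sets, called \emph{cells}, such that
\begin{enumerate}
\item[(1)]
$dev$ maps each cell homeomorphically onto an $n$-polytope;
\item[(2)]
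two faces of cells coincide whenever their relative interiors meet.
\end{enumerate}
\end{definition}

Each point of $X$ lies in the relative interior of a unique face, its
\emph{carrier}. A union of faces contains the carriers of all its
points. Each facet lies in two cells, which we call \emph{adjacent}.
They develop to opposite sides of the facet, so they intersect only in
the facet and $dev$ embeds their union.

Let $z$ be a relative interior point of a ridge $e$. Compose $dev$ with
the orthogonal projection to the plane $dev(e)^\bot\subset\R^{n+1}$.
In a small ball about $z$, the cells containing $e$ are then the
preimages of sectors that tile this plane. We call them the cells
\emph{around} $e$. They are cyclically ordered, and consecutive ones
are adjacent. There are at least three of them, because each sector has
angle less than $\pi$. A \emph{fan} at $e$ is a set of consecutive
cells around $e$. It is \emph{reflex} if the angles of its sectors add
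up to more than $\pi$.

A \emph{segment} is a path $[0,1]\to X$ that develops to a great circle
arc of constant speed and of length less than $\pi$, possibly zero. Two
points of $X$ are \emph{antipodal} if their images are. A set
$S\subset X$ is \emph{convex} if any two non-antipodal points of $S$
are joined by a segment in $S$. In that case $dev$ maps $S$ injectively
onto a convex set. By uniqueness of lifts, two points are joined by at
most one segment, so intersections of convex sets are convex.

\begin{definition}[Residual convexity \cite{kapovich,lee}]
An $n$-complex is \emph{residually convex} if any two adjacent cells
have convex union.
\end{definition}

No hyperplane supports a reflex fan at a relative interior point of its
ridge. Hence a convex set that contains the fan contains a neighborhood
of such a point. In particular, in a residually convex complex every
reflex fan has at least three cells.

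\subsection{A convexity criterion}

\begin{lemma}\label{lem:criterion}
Let $N$ be a finite union of cells of an $n$-complex, with connected
interior $N^\circ$. Suppose that
\begin{enumerate}
\item[$(*)$]
if $N$ contains a reflex fan at a ridge $e$, then it contains all the
cells around $e$.
\end{enumerate}
Then $N$ is convex.
\end{lemma}

\begin{proof}
Segments are $\pi$-Lipschitz for the metric pulled back by $dev$, and
$N$ is compact. So if the endpoints of a sequence of segments in $N$
converge to non-antipodal points, then by Arzel\`a--Ascoli a
subsequence converges uniformly to a segment in $N$ joining those
points. It is therefore enough to join a dense set of pairs.

Choose $x\in N^\circ$ whose image lies on none of the hyperplanes
spanned by the developed facets in $N$. Such points are dense in $N$.
Let $Z$ be the union of $\{\pm dev(x)\}$ and the great spheres spanned
by $dev(x)$ and $dev(f)$, where $f$ runs over the faces in $N$ of
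dimension at most $n-3$. These finitely many spheres have codimension
at least $2$. Hence the open set
$$
W=N^\circ\setminus dev^{-1}(Z)
$$
is connected and dense in $N$. Let $E$ be the set of points of $W$ that
are joined to $x$ by a segment in $N^\circ$. It contains the points of
$W$ near $x$, and it is open because $dev$ is a local homeomorphism. We
show that $E$ is closed in $W$. Then $E=W$, which proves the lemma.

Let $y_i\in E$ converge to $y\in W$. We may assume that the segments
$\gamma_i\subset N^\circ$ from $x$ to $y_i$ converge to a segment
$\gamma\subset N$ from $x$ to $y$. Let $z\ne x,y$ be a point of
$\gamma$. We must show that $z\in N^\circ$. By the choice of $x$, the
segment $\gamma$ is transverse to the hyperplanes above. So just before
and just after $z$ it runs in the interiors of cells
$P_-,P_+\subset N$. Since $dev(y)\notin Z$, the carrier of $z$ is a
cell, a facet or a ridge. In the first two cases $P_-\cup P_+$ is a
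neighborhood of $z$.

Suppose that the carrier is a ridge $e$ and that $z\notin N^\circ$. Let
$U$ be a small ball about $z$. The two halves of $\gamma\cap U$ project
into opposite rays, interior to the sectors of $P_-$ and $P_+$. So both
of the fans at $e$ with end cells $P_-$ and $P_+$ are reflex. By $(*)$,
each of them has a cell that is not contained in $N$. These two cells
miss $N^\circ$, and they separate $P_-^\circ\cap U$ from
$P_+^\circ\cap U$ in $U$. But for large $i$, a subarc of $\gamma_i$
joins these two sets inside $U\cap N^\circ$. This is a contradiction.
\end{proof}

\subsection{Stars}\label{ssec:stars}

The \emph{star} $st(B)$ of a set $B\subset X$ is the union of the cells
that meet $B$. Let $B$ be non-empty, compact and connected. By local
finiteness, $st(B)$ is a finite union of cells and contains $B$ in its
interior. This interior is connected, because $B$ and the interiors of
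the cells meeting $B$ form a connected dense subset of it. The union of
the iterated stars $st^k(B)$ is open and closed, so it is all of $X$.

\begin{corollary}\label{cor:star}
Let $X$ be residually convex, and let $B\subset X$ be non-empty,
compact and connected. Suppose that $B$ meets every ridge around which
it meets three consecutive cells. Then $st(B)$ is convex.
\end{corollary}

\begin{proof}
Reflex fans have at least three cells, so $st(B)$ satisfies $(*)$.
\end{proof}

\section{Convexity}

\subsection{Complexes without triangular polytopes}

\begin{lemma}\label{lem:three}
Let $X$ be a residually convex $n$-complex without triangular cells,
and let $B$ be a convex union of cells. If $B$ meets three consecutive
cells $P_1,P_2,P_3$ around a ridge $e$, then $B$ meets $e$.
\end{lemma}

\begin{proof}
The convex set $B\cap(P_1\cup P_2)$ has no antipodal pair by
Lemma~\ref{lem:pair}~(2), so it is connected. It meets both $P_1$ and
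$P_2$, so it meets the facet $\s=P_1\cap P_2$. Likewise $B$ meets
$\tau=P_2\cap P_3$. Now $B\cap P_2$ is a convex union of faces of
$P_2$, hence a face by (P2). By (T) it meets $\s\cap\tau=e$.
\end{proof}

\begin{theorem}\label{thm:convex}
Let $X$ be a residually convex $n$-complex without triangular cells.
Then $dev$ is a homeomorphism onto a convex domain in $\S^n$.
\end{theorem}

\begin{proof}
Fix a cell $P$. By Lemma~\ref{lem:three}, Corollary~\ref{cor:star} and
induction, all the stars $st^k(P)$ are convex. Hence so is their
increasing union $X$. Thus the local homeomorphism $dev$ is injective
and has convex image.
\end{proof}

We shall see in Lemma~\ref{lem:escape} that this domain is not $\S^n$.

\subsection{Strongly residually convex complexes}

Lee also proves convexity under a hypothesis that allows some
triangular cells \cite[Theorem~4.8]{lee}. We recover that result here.
It is not needed for Theorem~\ref{thm:A}.

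Let $X$ be residually convex. Three consecutive cells around a ridge
intersect exactly in the ridge. So by Corollary~\ref{cor:star} the star
of every point is convex. In particular, the union $res(e)$ of the
cells around a ridge $e$ is convex. Call $X$ \emph{strongly residually
convex} if $st(F)\cap res(e)$ is convex for every ridge $e$ and every
convex union of faces $F\subset\partial\,res(e)$ disjoint from $e$.
(Lee also asks that this set be a ball. We do not use this.)

\begin{theorem}\label{thm:strong}
If $X$ is strongly residually convex, then $dev$ is a homeomorphism
onto a convex domain other than $\S^n$.
\end{theorem}

\begin{proof}
Let $B$ be a convex connected finite union of cells, and suppose that
$st(B)$ contains a reflex fan at $e$. If $B$ meets $e$, then $st(B)$
contains all the cells around $e$. Otherwise $B$ and $res(e)$ share no
cell, so the convex set $F=B\cap res(e)$ lies in $\partial\,res(e)$.
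The convex set $st(F)\cap res(e)\subset st(B)$ contains the fan, and
hence a neighborhood of a point of $e$. Again $st(B)$ contains all the
cells around $e$. By Lemma~\ref{lem:criterion}, $st(B)$ is convex. As
before, the iterated stars of every cell are convex, and $dev$
identifies $X$ with a convex domain.

Following \cite{lee}, we check that $st^k(P)$ misses $-P^\circ$ for
every cell $P$ and every $k\ge1$, so that $X\ne\S^n$. Any convex set
other than $\S^n$ that contains $P$ misses $-P^\circ$. Now $st(P)$ is a
union of such sets, namely the stars of the points $x\in P$, each of
which misses $-x$. By induction $st^{k+1}(P)$ is also a union of such
sets, namely the sets $st^k(P')$ for the cells $P'$ that meet $P$.
\end{proof}

\section{Proper convexity}

In this section $X$ is a residually convex $n$-complex without
triangular cells. By Theorem~\ref{thm:convex} we may view it as a
convex domain in $\S^n$. We prove the following.

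\begin{theorem}\label{thm:proper}
If some cell of $X$ has a thick dual, then $X$ is properly convex.
\end{theorem}

\subsection{Caps}

\begin{definition}[Caps]
The \emph{cap} of a cell $P$ over its facet $\s$ is the compact set
$$
C(P,\s)=\{y\in\S^n \mid \ell_\s(y)\le0,\ \ell_\tau(y)\ge0
\text{ for all facets $\tau\ne\s$ of $P$}\}.
$$
\end{definition}

\begin{lemma}\label{lem:escape}
No cap is contained in $X$. In particular $X\ne\S^n$, so $X$ lies in an
open hemisphere.
\end{lemma}

\begin{proof}
Given a cap $C(P,\s)$, let $P'$ be the cell adjacent to $P$ along $\s$.
By Lemma~\ref{lem:far}, $P'$ has a facet $\s'\ne\s$ that is not a
neighbor of $\s$. We claim that
$$
C(P',\s')\subset C(P,\s).
$$
Write $\ell$ for the forms of $P$ and $\ell'$ for those of $P'$, scaled
so that $\ell'_\s=-\ell_\s$. Let $y\in C(P',\s')$. Since $\s'\ne\s$, we
have $\ell_\s(y)\le0$. Given a facet $\tau\ne\s$ of $P$, pick
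$q\in\tau\setminus\s$, and choose $t\ge0$ so that $z=y+tq$ satisfies
$\ell_\s(z)=0$. If $\rho$ is a neighbor of $\s$ in $P'$, then
$\ell'_\rho(y)\ge0$ because $\rho\ne\s'$, and $\ell'_\rho(q)\ge0$ by
Lemma~\ref{lem:pair}~(1). So $z\in\cone_\s\subset\cone_P$ by (P1).
Hence $\ell_\tau(y)=\ell_\tau(z)\ge0$, which proves the claim.

The cell $P'$ is contained in $C(P,\s)$ by Lemma~\ref{lem:pair}~(1),
but not in $C(P',\s')$. So if a cap contained only finitely many cells,
another cap would contain fewer, and so on without end. Thus every cap
contains infinitely many cells. A compact subset of $X$ meets only
finitely many.
\end{proof}

\subsection{Signs of facets}\label{ssec:signs}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Suppose that the closure of $X$ contains both $p$ and $-p$, and let $Q$
be any cell. We show that $Q^*$ is thin. By Lemma~\ref{lem:escape},
$V=\R_{>0}X$ is an open convex cone not containing $0$. Such a cone is
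preserved by adding vectors of its closure, so
$$
V+\R p=V.
$$
In particular $\pm p\notin V$. Call a facet $\s$ of $Q$
\emph{positive}, \emph{negative} or \emph{null} according to the sign
of $\ell_\s(p)$.

\emph{A null facet has both a positive and a negative neighbor.}
Indeed, $p$ and $-p$ lie in its hyperplane but not in the facet itself,
so (P1) applies.

\emph{A positive facet $\s$ with no negative neighbor is the only
positive facet.} Indeed, Lemma~\ref{lem:escape} gives a point
$y\in C(Q,\s)\setminus X$. Choose $t\ge0$ with $\ell_\s(y+tp)=0$. By
(P1), $y+tp\in\cone_\s\subset V\cup\{0\}$. Since $y\notin V$, we have
$y+tp\notin V$, and so $y+tp=0$. Thus $-p\in C(Q,\s)$, which gives
$\ell_\tau(p)\le0$ for all $\tau\ne\s$. Replacing $p$ by $-p$ gives the
same statement with the signs exchanged.

Call a non-null facet \emph{exceptional} if it has no neighbor of the
opposite sign. We have shown that there are at most two exceptional
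facets, and that all their neighbors are null. Since $n\ge2$, we can
assign a neighbor to each of them, using no neighbor twice. The forms
of two distinct facets are linearly independent. So a small
perturbation of $p$ gives each assigned neighbor the sign opposite to
that of its exceptional facet. We may also arrange that the
perturbation leaves no facet null and changes no non-zero sign. The
perturbed vector satisfies \eqref{eq:thin}, so $Q^*$ is thin.
\end{proof}

\section{Applications to real projective structures}

We first spell out the gluing in Theorem~\ref{thm:A}. Lift the members
of $\mathcal P$ to $\S^n$. If the facet $\s$ of $P$ is paired with the
facet $\s'$ of $P'$, lift $\phi_\s$ to the element of
$SL^\pm(n+1,\R)$ for which $\phi_\s(\s)=\s'=\phi_\s(P)\cap P'$. Then
$\phi_{\s'}=\phi_\s^{-1}$, and the hypothesis says that
$\phi_\s(P)\cup P'$ is convex in $\S^n$. The manifold $M$ is the
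quotient of the disjoint union of the polytopes by these pairings. Its
projective structure extends the one given by the interiors of the
polytopes and, across the facets, by the sets $\phi_\s(P)\cup P'$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $X=\tilde M$ and lift the developing map to $dev:X\to\S^n$. As
cells, take the images of all lifts to $X$ of the maps $P\to M$, for
$P\in\mathcal P$. They form a locally finite cover. Each lift, followed
by $dev$, is the restriction of a projective automorphism. A pairing
that identifies two points identifies the smallest faces containing
them, so faces in $X$ whose relative interiors meet coincide. The union
of two adjacent cells develops to a projective image of some
$\phi_\s(P)\cup P'$. Hence $X$ is a residually convex $n$-complex.

Triangularity, and thickness of the dual, are projectively invariant.
By Theorem~\ref{thm:convex} and Lemma~\ref{lem:escape}, $dev$ maps $X$
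isomorphically onto a convex domain in an open hemisphere. This
hemisphere projects isomorphically onto an affine chart of $\RP^n$,
which gives (I). Theorem~\ref{thm:proper} gives (II).
\end{proof}

\begin{remark}\label{rem:earlier}
(1) Lemma~\ref{lem:criterion} is a polyhedral theorem of
Tietze--Nakajima type. See \cite{bk} for such theorems for maps, and
\cite{nobeling} for early results that disregard a set of codimension
three. For embedded balls it is \cite[Lemma~3.4]{lee}. Our proof adapts
Vinberg's argument with generic segments \cite{vinberg}, other versions
of which appear in \cite{benoist}, \cite[Section~4]{kapovich} and
\cite[Section~5]{bv}. In the settings of Vinberg and Kapovich, the
tiling near each ridge is cut out by hyperplanes, and this is used to
keep the segments in a compact set. The tilings in Theorem~\ref{thm:A}
need not have this property. The compactness comes instead from working
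in one star at a time.

(2) Lemma~\ref{lem:three} ends in the same way as the proof of
\cite[Theorem~4.12]{lee}. The difference is that we intersect $B$ with
two cells at a time, so the convexity of $res(e)$ is not needed.

(3) Lee's galleries require a facet \emph{disjoint} from a given one
\cite[Lemma~5.7]{lee}. For caps to be nested it is enough that the two
facets are not neighbors. That weaker statement is
Lemma~\ref{lem:far}, whose proof is adapted from the last step of his.
\end{remark}

\end{document}
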